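# Surgery on Paracompact Manifolds by Locally Finite Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Taylor's solution of the surgery problem for paracompact manifolds. The problem asks when a proper, degree one normal map $M\to X$, from a smooth, PL or topological manifold to a proper Poincaré complex, is normally cobordant to a proper homotopy equivalence.

If $m=\dim M\ge5$, this happens exactly when an obstruction in $L_m(X,w)$ vanishes (Theorem 3.2.1). For $m\ge6$ every element of the group is an obstruction (Theorem 3.2.2). For $m\ge5$ the group depends only on the proper 1-type of $X$ (Theorem 3.2.3). Nothing is assumed about the ends, and ads and all torsion conditions are included.

## INTRODUCTION

Taylor's thesis [16] extends Wall's surgery obstruction theorem [20] to paracompact manifolds and proper maps. Most of the thesis goes into two preparations. The first is a proper algebraic topology built from sets of base points, covering functors and trees of modules. The second is a study of proper Poincaré complexes, using the Spivak fibration and the realization of chain complexes, which finds a manifold neighborhood of the 1-skeleton. We prove the same theorem without either, and our proofs use no result of [16].

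Chapter 1 replaces the first preparation. We work with all locally finite families of points at once. Each group we need is then a direct limit of products of ordinary groups of finite complexes. The proper Hurewicz theorem follows from the classical one by a retraction.

Chapter 2 replaces the second. We never need to cut up an arbitrary Poincaré complex, only the target of a 2-connected normal map $W^n\to Y$. By duality, $Y$ is $W\cup\partial Y$ with cells of dimension less than $n$ attached, and their attaching maps can be pushed off a thickened graph in $W$. The source and target then share this thickened graph, so a surgery inside it is a surgery on both.

Chapter 3 contains the surgeries and the main theorem. Each geometric move is made on a whole family at once. Namioka's theorem and the proper $s$-cobordism theorem are not needed, and no surgery has to be lifted from the target to the source.

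The closest other treatments are those of Maumary [11], who independently studied proper surgery groups in terms of Wall–Novikov groups, and of Ferry and Pedersen [5]. The latter do bounded surgery over additive categories, by way of cell trading and a manifold 1-skeleton theorem. The normal form behind [16] and [5] goes back to Wall [19].

Ads are as in [20]. Statements of [16] are quoted by their original numbers. Our Theorems 3.2.1, 3.2.2 and 3.2.3 correspond to its Theorems 3.2.1, 3.2.4 and 3.2.3.

Several ideas are borrowed. The plan of Chapter 3 and its geometric moves are Wall's [20, Chapters 1, 4, 9], and the proof of realization is Quinn's, as given in [16]. Taking sums of paths as morphisms is Quinn's geometric algebra [13]. Proper Whitehead and Hurewicz theorems are in [3] and [1], and [1] also has proper chain complexes in additive categories (see [12] for a summary). Lemma 1.3.2 is a form of Wall's dimension theorem [18]. Using manifolds to cut up Poincaré complexes is familiar in compact Poincaré surgery; see [7] and the history in [9]. What we add is the treatment of Theorems 1.3.1 and 2.2.1, a shorter ending for the odd case of Theorem 3.1.2, and the five dimensional step of Theorem 3.2.3.

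# Chapter 1. The Proper Category and Its Chain Complexes

## 1.1. Families and elementary results

A *complex* is a locally finite, finite dimensional CW complex. All maps and homotopies are proper.

**Definition.** A *family* in $X$ is an indexed collection of maps from compact spaces to $X$ such that each compact subset of $X$ meets only finitely many of the images. Homotopies of families are required to be families too. Cells and handles are always attached in families.

The *carrier* of a compact set is the smallest subcomplex containing it. By downward induction on dimension, a cell lies in the carriers of only finitely many cells. Hence the carriers of the members of a family form a family. The usual proofs of cellular approximation and homotopy extension stay inside carriers, so they give proper maps. We make maps into inclusions by mapping cylinders without comment.

**Definition.** A pair $(X,A)$ is *$q$-connected* if every family of maps $(D^r,S^{r-1})\to(X,A)$, $r\le q$, deforms into $A$ rel boundary. A map is a *1-equivalence* if, for every index set, it induces an equivalence on the groupoid of families of points and homotopy classes of families of paths.

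By induction over skeleta, $(X,A)$ is $q$-connected if and only if the identity of $X$ is homotopic rel $A$ to a map taking $X^q$ into $A$. So $q$-connectedness passes to composites and pushouts. If $gf$ is $q$-connected and $f$ is $(q-1)$-connected, then $g$ is $q$-connected. A 2-connected map is a 1-equivalence, and a 1-equivalence is 1-connected. If two of $f$, $g$, $gf$ are 1-equivalences, so is the third.

Let $S=(x_i)$ be a family of points of $A$. Homotopy classes of families of discs, the $i$-th based at $x_i$, form $\pi_q(X,A;S)$. Passing to carriers gives
$$\pi_q(X,A;S)=\varinjlim\ \prod_i\pi_q(U_i,U_i\cap A,x_i).\tag{1}$$
The limit is over families of connected finite subcomplexes $U_i\ni x_i$. Triad groups are defined in the same way. Products and direct limits are exact, so the usual exact sequences hold.

## 1.2. Chain complexes and torsion

**Definition.** The objects of the additive category $\mathcal A(X)$ are the families of points of $X$, with disjoint union as sum. A morphism $S\to S'$ is a family of signed paths, each running from a specified member of $S$ to one of $S'$. Morphisms are taken modulo homotopy of families rel end points, and cancellation of any number of pairs of equal paths with opposite signs. Composition is concatenation.

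A map of spaces induces a functor, and a 1-equivalence induces an equivalence of categories.

Our spaces will map to a reference complex $K$ with an orientation system $w$, that is, a homomorphism from its fundamental groupoid to $\{\pm1\}$. We fix the system and not only its cohomology class; see [17]. The rule $\gamma^*=w(\gamma)\gamma^{-1}$ is an involution on $\mathcal A(X)$ which fixes objects. Thus a chain complex $C$ has duals $C^{n-*}$.

Chain complexes are bounded, and $S[q]$ denotes the object $S$ placed in degree $q$. Put
$$H_q(C;S)=H_q\operatorname{Hom}(S,C),\qquad H^q(C;S)=H_{-q}(C^{-*};S).$$
An element of $H_q(C;S)$ is a homotopy class of maps $S[q]\to C$. We write $H_q(C)=0$ if the group vanishes for all $S$. If all homology vanishes then $C$ is contractible, since one can solve $\partial\Gamma_q=1-\Gamma_{q-1}\partial$ successively.

The centers of the cells of $X-A$ are the objects of a chain complex $C(X,A)$ in $\mathcal A(X)$. The boundary of a cell is computed in the universal cover of its carrier. By the definition of morphisms,
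$$\operatorname{Hom}(S,C(X,A))=\varinjlim\ \prod_i C_*(\widetilde U_i,\widetilde A_i),\tag{2}$$
where $\widetilde U_i$ is the universal cover based at $x_i$, and $\widetilde A_i$ is its part over $A$. So $H_q(X,A;S)$ is the limit of the products of the groups $H_q(\widetilde U_i,\widetilde A_i)$.

**Definition.** The abelian group $\operatorname{Wh}(X)$ is generated by the isomorphisms of $\mathcal A(X)$. The relations are $[gf]=[g]+[f]$, $[f\oplus g]=[f]+[g]$, and $[f]=0$ when $f$ is a bijection given by signed paths. The *torsion* of a contractible complex is the class of $\partial+\Gamma\colon C_{\rm odd}\to C_{\rm even}$. The torsion of a chain equivalence is that of its cone, and *simple* means of torsion zero.

This is the torsion of infinite simple homotopy theory [15], [4]. We use only its formal properties [14]. It is additive for composites and for based exact sequences, and dualizing conjugates it up to sign.

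Fix a subgroup $c\subseteq\operatorname{Wh}(K)$ invariant under the involution. A *$c$-equivalence* is a homotopy or chain equivalence whose torsion maps into $c$. A complex is *$c$-acyclic* if it is $c$-equivalent to $0$.

**Lemma 1.2.1.** *Suppose $H_q(C)=0$ for $q<d$.*

*a) Some map $S[d]\to C$ is onto on $H_d$.*

*b) If also $H^q(C)=0$ for $q>d$, there is a simple equivalence $S[d]\to C\oplus E[d]$ for some objects $S$ and $E$.*

*Proof.* Let $C_r$ be the lowest term, and suppose $r<d$. Its identity is a cycle, so $\partial\gamma=1$ for some $\gamma\colon C_r\to C_{r+1}$. Then $C$ is equivalent to
$$\cdots\to C_{r+3}\to C_{r+2}\oplus C_r\xrightarrow{(\partial,\gamma)}C_{r+1}\to0 .$$
The map to this complex is the evident one. Its homotopy inverse is $1-\gamma\partial$ in degree $r+1$ and the projection above. Repeating, we make $C$ vanish below degree $d$, which proves a).

For b), use the dual move to remove the terms above degree $d+1$. What remains is $\partial\colon E\to S$ in degrees $d+1$ and $d$. As $H^{d+1}=0$, there is a $\rho$ with $\rho\partial=1$. The map $(1,\rho)\colon S[d]\to C\oplus E[d]$ is an equivalence, since $\left(\begin{smallmatrix}1&\partial\\ \rho&0\end{smallmatrix}\right)$ is invertible. Its torsion is the class of an isomorphism. Cancel it by adding a suitable isomorphism $S'\to E'$ in degree $d$. ∎

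**Remarks.** These notions agree with those of [16]. The $\Delta$-groups there are direct limits of products of groups of sets $X-C_i$, with $C_i$ compact and exhausting $X$. Every family $(U_i)$ lies in such a system of sets, and every element of such a product is carried by a family. So, for universal covers, the $\Delta$-groups are our groups evaluated at a set of base points $S_0$.

Over each component of $X$, any family of points can be joined by a family of paths to distinct members of finitely many copies of $S_0$. Hence a map which is an isomorphism at $S_0$ is one at every $S$. Finally, a map is bijective on path classes of families of points just when it is bijective on components and ends.

## 1.3. The Hurewicz theorem and the moving of cells

**Theorem 1.3.1.** *Let $(X,A)$ be $(q-1)$-connected, $q\ge3$. Then $H_r(X,A)=0$ for $r<q$, and $\pi_q(X,A;S)\to H_q(X,A;S)$ is an isomorphism for every family $S$ in $A$.*

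*Proof.* Every object of $\mathcal A(X)$ is isomorphic to one in $A$, so we consider only those. Put $A'=A\cup X^{q-1}$. For a connected finite subcomplex $U$, the pair $(U,U\cap A')$ is $(q-1)$-connected, and its two spaces have the same fundamental group. The classical Hurewicz theorem in $\widetilde U$, together with (1) and (2), proves the theorem for $(X,A')$.

By hypothesis there is a map $(X,A')\to(X,A)$ such that
$$(X,A)\to(X,A')\to(X,A)$$
is homotopic rel $A$ to the identity. So the groups and the Hurewicz map of $(X,A)$ are retracts of those of $(X,A')$. A retract of an isomorphism is an isomorphism. ∎

**Corollary 1.3.1.1.** *A 2-connected map which induces a chain equivalence is a homotopy equivalence.*

*Proof.* By induction the pair is $q$-connected for all $q$. Take $q$ to be its dimension. ∎

**Lemma 1.3.2.** *Let $(X,A)$ be $(d-1)$-connected, $d\ge3$, with $H^q(X,A)=0$ for $q>d$. Up to simple equivalence rel $A$, the complex $X$ is obtained from $A$ by wedging on $(d-1)$-spheres and attaching $d$-cells.*

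*Proof.* Take $S[d]\to C(X,A)\oplus E[d]$ from Lemma 1.2.1, with $S$ and $E$ in $A$. Form $A'$ by wedging a $(d-1)$-sphere onto $A$ at each point of $E$, and map it to $X$ by collapsing the spheres. This map is $(d-1)$-connected, and its relative chain complex is $C(X,A)\oplus E[d]$. By Theorem 1.3.1 our equivalence comes from $\pi_d(X,A';S)$. Attach the corresponding cells and apply Corollary 1.3.1.1. ∎

**Lemma 1.3.3.** *Let $(A,A_0)$ be $(q-1)$-connected, and let $X$ be $A$ with cells of dimension $\le q$ attached. Up to simple equivalence rel $A$, we have $X=A\cup_{A_0}X_0$, where $X_0$ is $A_0$ with cells of dimension $\le q$ attached.*

*Proof.* Suppose the cells of dimension less than $r$ are already attached to $A_0$, giving $B$. The pair $(A\cup_{A_0}B,B)$ is $(q-1)$-connected, so the attaching maps of the $r$-cells deform into $B$. A homotopy of attaching maps induces an equivalence which matches the cells bijectively, and so is simple. ∎

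# Chapter 2. Poincaré Duality and Surgery Maps

## 2.1. Definitions and the duality of kernels

Let $(Y,\partial Y)$ be a pair over $K$, and let $[Y]\in H_n^{\rm lf}(Y,\partial Y;\mathbb Z^w)$. Approximate the diagonal inside carriers. The usual formula gives a chain map
$$\cap[Y]\colon C(Y,\partial Y)^{n-*}\to C(Y)$$
in $\mathcal A(Y)$, because each $n$-cell contributes finitely many paths, all in its carrier. The usual naturality homotopies lie in $\mathcal A(Y)$ for the same reason.

**Definition.** The pair is *Poincaré* if $\cap[Y]$ is a $c$-equivalence, and the same holds for $\partial Y$ and $\partial[Y]$. An ad is Poincaré if each face is a Poincaré pair, with compatible fundamental classes.

This is the duality condition of [16, §2.1]. We take it as the definition, and will not need the equivalent description by Spivak fibrations given there.

Manifolds belong to one of DIFF, PL and TOP. In homotopy arguments a manifold stands for a complex of its preferred simple type. It is Poincaré with zero torsion, by the classical comparison with dual cells or dual handles, which is local. For the foundations in TOP see [8, Essay III] and [6, Chapters 8, 9].

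**Lemma 2.1.1.** *a) For a Poincaré triad $(Y;X,X_+)$, the map $\cap[Y]\colon C(Y,X_+)^{n-*}\to C(Y,X)$ is a $c$-equivalence.*

*b) Let $Y=Y_0\cup Y_1$ be glued along a face of the Poincaré ad $Y_1$, with $[Y]=[Y_0]+[Y_1]$. If $Y_0$ is a Poincaré ad, then $Y$ is Poincaré. Conversely, if $Y$ and $\partial Y_0$ are Poincaré and $Y_0\to Y$ is a 1-equivalence, then $(Y_0,\partial Y_0)$ is Poincaré.*

*Proof.* In each line below, cap product maps the left exact sequence to the right one:
$$C(Y,\partial Y)^{n-*}\to C(Y,X_+)^{n-*}\to C(X,\partial X)^{n-*},\qquad C(Y)\to C(Y,X)\to\Sigma C(X);$$
$$C(Y_0,\partial Y_0)^{n-*}\to C(Y,\partial Y)^{n-*}\to C(Y_1,Y_1\cap\partial Y)^{n-*},\qquad C(Y_0)\to C(Y)\to C(Y_1,Y_1\cap Y_0).$$
In the first line $C(Y,X)$ is written as a mapping cone. If two of the three maps are $c$-equivalences, so is the third. For the converse in b), use also that $\mathcal A(Y_0)\to\mathcal A(Y)$ is an equivalence. ∎

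**Definition.** A *surgery map* over $K$ is a degree one map of ads from a manifold $W$ to a Poincaré ad $Y$ over $K$, covered by a stable bundle map $\nu_W\to\nu$. A *bordism* between two of them is a surgery map one dimension higher having them as faces. It is a *normal cobordism* if its target is $Y\times I$.

Let $F\colon(W;M,M_+)\to(Y;X,X_+)$ be an $n$-dimensional surgery map of triads. Its *kernels*, taken in $\mathcal A(Y)$, are
$$\mathcal K(M)=\Sigma^{-1}C(X,M),\quad \mathcal K(W)=\Sigma^{-1}C(Y,W),\quad \mathcal K(W,M)=\Sigma^{-1}C(Y,W\cup X).$$
They form an exact sequence. We write $K_q(M)$, $K_q(W)$ and $K_q(W,M)$ for their homology.

**Theorem 2.1.2.** *If $M_+\to X_+$ is a $c$-equivalence, so is the composite*
$$\theta\colon\ \mathcal K(W,M)\to C(W,M)\simeq C(W,M_+)^{n-*}\to C(W)^{n-*}\to\mathcal K(W)^{n-*}.$$

*Proof.* Let $u\colon C(Y,X_+)^{n-*}\to C(W,M)$ be $F^*$ followed by $\cap[W]$. Since $F$ has degree one, $F_*u\simeq\cap[Y]$, which is a $c$-equivalence. Hence
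$$\mathcal K(W,M)\oplus C(Y,X_+)^{n-*}\to C(W,M)$$
is a $c$-equivalence, and so is the map from $\mathcal K(W,M)$ to the cone of $u$. Duality in $W$ identifies this cone with the cone of $F^*$, which is $\mathcal K(W,M_+)^{n-*}$. The hypothesis on $M_+$ makes the last complex $c$-equivalent to $\mathcal K(W)^{n-*}$. ∎

## 2.2. The normal form for a surgery map

**Theorem 2.2.1.** *Let $(W,\partial W)\to(Y,\partial Y)$ be a surgery map of dimension $n\ge5$, with $W\to Y$ 2-connected and $\partial W\to\partial Y$ 1-connected. Write $W=W_0\cup_{\partial T}T$, where $T\subset\operatorname{int}W$ is made of families of 0-handles and 1-handles. Up to simple equivalence rel $W\cup\partial Y$,*
$$Y=Y_0\cup_{\partial T}T,$$
*where $Y_0\supseteq W_0$ and $(Y_0,\partial Y\sqcup\partial T)$ is Poincaré.*

*Proof.* Put $A=W\cup\partial Y$. By Theorem 2.1.2, with $M=\partial W$, and by Theorem 1.3.1,
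$$H^q(Y,A)\cong K_{n+1-q}(W)=0\qquad\text{for }q\ge n.$$
The $(n-2)$-connected pair $(Y,A\cup Y^{n-2})$ therefore has no cohomology above degree $n-1$ either. By Lemma 1.3.2 we may suppose that $Y$ is $A$ with cells of dimension $\le n-1$ attached.

The pair $(T,\partial T)$ has cells only in dimensions $n-1$ and $n$. So $(A,W_0\cup\partial Y)$ is $(n-2)$-connected, and Lemma 1.3.3 gives the decomposition. The pair $(Y,Y_0)$ is $(n-2)$-connected as well, so $Y_0$ is Poincaré by Lemma 2.1.1. ∎

# Chapter 3. The Surgery Obstruction

## 3.1. The basic theorems

From manifold topology we use general position, handle decompositions in dimensions $\ge5$, the Whitney move, and its version at the boundary, called piping [20, Chapter 4]. We also use the following consequence of immersion theory ([20, Theorems 1.1 and 1.3], and [10] for TOP).

*Let $(W^n,M)\to(Y,X)$ be covered by a stable bundle map from $\nu_W$, and let $r\le n-2$. An element of $\pi_{r+1}(Y,W)$ determines a regular homotopy class of immersions $S^r\times D^{n-r}\to W$. Attaching a handle to $W\times I$ along an embedding in this class gives a normal cobordism, and the core of the handle represents the element.*

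*Likewise an element of $\pi_{r+1}(Y;W,X)$ determines a class of immersions $(D^r,S^{r-1})\times D^{n-r}\to(W,M)$, compatibly with taking boundaries. Removing an embedded handle in this class gives a normally cobordant map of pairs, the handle having been deformed into $X$.*

We apply this to each member of a family separately, within a relatively compact neighborhood. These neighborhoods can be chosen locally finite, so the immersions form a family. General position takes only small perturbations, so it also preserves families.

**Theorem 3.1.1.** *Let $N$ be a manifold of dimension $n\ge5$. Let $B$ be $N$ with cells of dimension $\le k\le n/2$ attached, and suppose $\nu_N$ is extended over $B$. There is a normal cobordism $V$ rel boundary from $N$ to some $N'$, such that $V\to B$ is a homotopy equivalence and $(V,N')$ is $(n-k)$-connected. In particular any normal map $N\to X$ can be made $[n/2]$-connected.*

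*Proof.* Suppose the cells of dimension less than $r\le k$ have been realized as handles on $N\times I$. The dual handles have index at least $n-r+2$, so the attaching spheres of the $r$-cells deform into the free end. Since $2(r-1)<n$, the associated immersions can be made disjoint embeddings. Attach handles along them.

At the end, all dual handles have index greater than $n-k$. For the last statement take $B=N\cup X^{[n/2]}$. ∎

**Theorem 3.1.2.** *Let $(W;M,M_+)\to(Y;X,X_+)$ be a surgery map of dimension $n\ge6$. Suppose $M_+\to X_+$ is a $c$-equivalence of pairs and $X\to Y$ is a 1-equivalence. Then the map is normally cobordant rel $M_+$ to a $c$-equivalence of triads.*

*Proof.* Put $k=[n/2]$ and $j=n-k$. Apply Theorem 3.1.1 to $M$ and then to $W$, so that
$$M\to X\text{ is }(j-1)\text{-connected and }W\to Y\text{ is }k\text{-connected}.\tag{3}$$
The maps between $M$, $W$, $X$ and $Y$ are now 1-equivalences. We identify their categories and take all objects to lie in $M$. Both $K_q(W)$ and $K_q(W,M)$ vanish for $q<k$.

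It suffices to make one of $\mathcal K(W)$ and $\mathcal K(W,M)$ $c$-acyclic, keeping both maps in (3) 2-connected. The other kernel is then $c$-acyclic by Theorem 2.1.2, hence so is $\mathcal K(M)$, and Corollary 1.3.1.1 applies.

**Lemma 3.1.3.** *Suppose both maps in (3) are $(r-1)$-connected, $r\ge3$. If $W\to Y$ is $r$-connected, or if $K_r(W)=0$, then $\pi_{r+1}(Y;W,X)\to K_r(W,M)$ is onto at every $S$.*

*Proof.* Consider the exact rows
$$\begin{array}{ccccccc}\pi_{r+1}(Y,W)&\to&\pi_{r+1}(Y;W,X)&\to&\pi_r(X,M)&\to&\pi_r(Y,W)\\ \downarrow&&\downarrow&&\downarrow&&\downarrow\\ K_r(W)&\to&K_r(W,M)&\to&K_{r-1}(M)&\to&K_{r-1}(W).\end{array}$$
By the hypotheses and Theorem 1.3.1, the first vertical map is onto and the last two are isomorphisms. So the second is onto. ∎

Suppose $a\colon S[r]\to\mathcal K(W,M)$ is represented by a family $H$ of disjoint embedded $r$-handles. Remove them to get $(W',M')$. By excision $C(W',M')=C(W,M\cup H)$, so $\mathcal K(W',M')$ is simply equivalent to the cone of $a$.

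Up to homotopy, $W$ is $W'$ with $(n-r)$-cells attached. Also $M\cup H$ is both $M$ with $r$-cells attached and $M'$ with $(n-r)$-cells attached. For $r=j-1$ it follows that (3) is preserved, and in this case general position provides the embedding.

If $n$ is odd, then $j-1=k$. Use Lemmas 1.2.1 a) and 3.1.3 to remove $k$-handles generating $K_k(W,M)$. For either parity we now have $K_q(W,M)=0$ for $q<j$. By Theorem 2.1.2, $\mathcal K(W,M)$ has no cohomology above degree $j$.

Removing handles along the zero map $E[j-1]\to\mathcal K(W,M)$ adds a summand $E[j]$. So by Lemma 1.2.1 b) we may suppose there is a simple equivalence
$$a\colon S[j]\to\mathcal K(W,M).$$
By duality $K_q(W)=0$ for $q\ne k$, so Lemma 3.1.3 applies with $r=j$. Thus $a$ is represented by a family of framed immersed $j$-discs, which we put in general position.

*Case 1: $n=2k$.* Each disc carries finitely many double points. From each double point run an arc along each of its two sheets to the boundary, avoiding the other arcs and double points. This gives a family of paths in $W$ with ends in $M$. Since $(W,M)$ is 1-connected, they bound a family of half discs whose remaining sides lie in $M$.

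As $k\ge3$, general position makes the half discs disjointly embedded, meeting the $k$-discs only along the arcs. Pipe across all of them at once. The supports are disjoint and form a family, so this is a proper regular homotopy, and it ends in an embedding.

Remove the resulting handles. The new relative kernel is the cone of $a$, which is $c$-acyclic. Both maps are still $(k-1)$-connected, and $k-1\ge2$.

*Case 2: $n=2k+1$.* We first embed the boundary $k$-spheres in $M$. The double points of the discs form circles and arcs, and the arcs pair off the double points of the spheres. Join the two points of each pair by an arc on each of the two sheets, to get a Whitney circle in $M$.

The circle contracts in the union of the discs concerned. The two points have opposite signs, since orientations of the sheets and of $W$ along the double arc orient that arc. The contractions form a family in $W$. As $M\to W$ is a 1-equivalence, the circles bound a family of discs in $M$. Since $k\ge3$, general position lets us make all the Whitney moves at once. The spheres $\partial a$ are now disjointly embedded.

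Dualizing and inverting $\theta a$ gives a $c$-equivalence $b\colon S[k]\to\mathcal K(W)$ with $b^*\theta a=1$. By Theorem 1.3.1 and general position, we can do surgery on $b$ in the interior of $W$. Let $P$ be the trace, with $\partial P=W\cup_{\partial W}W_1$. The relative chain complex of $P\to Y$ is the suspended cone of $b$, so it is $c$-acyclic.

Now attach $(k+1)$-handles to $W_1$ along the spheres $\partial a$, to get $(W',M')$. The cores map by the given null-homotopies in $X$. These are homotopic in $Y$, rel boundary, to the discs $a$ in $W$, because $a$ comes from the triad group. Hence $W'\to Y$ factors up to homotopy through $P$. The induced map $C(W',W_1)\to C(P,W_1)$ is
$$S[k+1]\xrightarrow{\ a\ }C(W,M)\to C(W,\partial W)\to C(P,W_1).$$
Under duality in $P$, the last arrow is dual to the boundary map $C(P,W)=S[k+1]\to\Sigma C(W)$, which is given by $b$. So the composite is $\pm b^*\theta a=\pm1$, and $\mathcal K(W')$ is $c$-acyclic.

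The dual handles of the surgeries just made have index at least $k$. So both maps are still $(k-1)$-connected. ∎

**Theorem 3.1.4.** *Let $(W,\partial W)\to(Y,\partial Y)$ be a surgery map over $K$ of dimension $n\ge5$, with $\partial W\to\partial Y$ 1-connected. It is bordant over $K$, rel boundary, to a surgery map whose target maps to $K$ by a 2-connected map.*

*Proof.* Make $W\to Y$ 2-connected by Theorem 3.1.1. Let $T\subset\operatorname{int}W$ be the union of the 0-handles and 1-handles of a handle decomposition. Then $T\to Y$ is 1-connected. By Theorem 2.2.1 our map has the form $W_0\cup T\to Y_0\cup T$.

Regard $Y$ as a subcomplex of $K$. By Lemma 1.3.3, $Y\cup K^2\simeq Y\cup_TB$, where $B$ is $T$ with cells of dimension $\le2$ attached. Since $T$ has the homotopy type of a graph, $\nu_T$ is stably the line bundle of $w$, which extends over $B$. Theorem 3.1.1 gives a cobordism $V\simeq B$ rel boundary from $T$ to some $T'$. Form
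$$(W_0\times I)\cup V\longrightarrow Z=(Y_0\times I)\cup V.$$
The target is a Poincaré ad over $K$ by Lemma 2.1.1. The bundles $\nu\times I$ and $\nu_V$ glue along $\partial T\times I$. So this is a bordism rel boundary.

The map $Z\simeq Y\cup K^2\to K$ is 2-connected. The inclusion of the new end $Y_0\cup T'$ in $Z$ is $(n-2)$-connected, since $(V,T')$ is. ∎

From now on $K$ may be an $(s+1)$-ad. Its faces are $K_\sigma=\bigcap_{i\in\sigma}\partial_iK$ for $\sigma\subseteq\{1,\dots,s\}$, and $\delta_sK$ is the ad obtained by forgetting $\partial_sK$. A 1-equivalence of ads is a 1-equivalence on each face.

The letter $c$ now denotes invariant subgroups $c_\sigma\subseteq\operatorname{Wh}(K_\sigma)$ which the inclusions carry into one another. Torsions over $K_\sigma$ are required to lie in $c_\sigma$. This covers homotopy equivalences, simple homotopy equivalences, and a single subgroup of $\operatorname{Wh}(K)$ with its inverse images.

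**Theorem 3.1.5.** *Let $W^n\to Y$ be a surgery map over the ad $K$ with two further faces, $M\to X$ and $\partial_+W\to\partial_+Y$. Suppose the second is a $c$-equivalence, $X\to K$ is a 1-equivalence, and $n-|\sigma|\ge6$ whenever $K_\sigma\ne\emptyset$. Then the map is bordant over $K$ to a $c$-equivalence of ads. The bordism is a product on $\partial_+W$ and a normal cobordism on $M$.*

*Proof.* Let $s=0$. Make $M\to X$ 2-connected by Theorem 3.1.1, so that $\partial W\to\partial Y$ is 2-connected too. Make $Y\to K$ 2-connected by Theorem 3.1.4. Then $X\to Y$ is a 1-equivalence, and Theorem 3.1.2 finishes the proof.

For $s>0$, apply induction to the face over $\partial_sK$, and glue the resulting bordism to $W\to Y$ along that face. The result is bordant to the original map, by its product with $I$, and $X$ has only gained a collar. Count the new face as part of $\partial_+W$, and apply induction over $\delta_sK$. ∎

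## 3.2. The surgery groups and the main theorem

**Definition.** An *object* over $K$ is a surgery map $M\to X$ over $K$ with one further face $\partial_+M\to\partial_+X$, which is a $c$-equivalence and may be empty. It *bounds* if it is a face of a surgery map $W\to Y$ over $K$ whose only other further face $\partial_+W\to\partial_+Y$ is a $c$-equivalence meeting $M$ in $\partial_+M$. Two objects are equivalent if their disjoint union bounds after one orientation is reversed.

By Lemma 2.1.1 this is an equivalence relation. The classes of $m$-dimensional objects form a group $L^c_m(K,w)$ under disjoint union. This is the group of [16, §3.2]. The *surgery obstruction* of $M\to X$ is its class for $K=X$.

In the next two theorems we assume $m-|\sigma|\ge5$ whenever $K_\sigma\ne\emptyset$. For a space $K$ this says $m\ge5$.

**Theorem 3.2.1.** *Let $M\to X\to K$ represent $\alpha\in L^c_m(K,w)$, with $X\to K$ a 1-equivalence. Then $\alpha=0$ if and only if $M\to X$ is normally cobordant rel $\partial_+M$ to a proper homotopy equivalence of ads with torsions in $c$.*

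*Proof.* Such a normal cobordism shows that the object bounds. Conversely, if the object bounds $W\to Y$, apply Theorem 3.1.5 and restrict the resulting bordism to $M$. ∎

**Theorem 3.2.2.** *Let the $m$-dimensional object $\varphi\colon M\to X$ be a $c$-equivalence, with $X\to K$ a 1-equivalence. Every $\alpha\in L^c_{m+1}(K,w)$ is the class of a normal cobordism rel $\partial_+M$ from $\varphi$ to another $c$-equivalence.*

*Proof.* Let $P\to Z$ represent $-\alpha$. Apply Theorem 3.1.5 to
$$(M\times I)\sqcup P\to(X\times I)\sqcup Z,$$
with $M\times1$ as the face allowed to move. On that face we get a normal cobordism $V$ from $\varphi$ to a $c$-equivalence. The whole bordism shows that $((M\times I)\cup V)\sqcup P$ bounds. Hence $V$ represents $\alpha$. ∎

**Theorem 3.2.3.** *Let $K\to K'$ be a 1-equivalence of $(s+1)$-ads, with corresponding $w$ and $c$. Then $L^c_m(K,w)\to L^c_m(K',w)$ is an isomorphism for $m-s\ge5$.*

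*Proof.* Gluing and relabeling faces gives, as for any bordism groups, an exact sequence
$$L_m(\partial_sK)\to L_m(\delta_sK)\to L_m(K)\to L_{m-1}(\partial_sK)\to L_{m-1}(\delta_sK).$$
By the five lemma we may take $s=0$.

*Step 1. Injectivity.* By Theorem 3.1.4, any class has a representative with $X\to K$ a 1-equivalence. If it vanishes over $K'$, it is normally cobordant to a $c$-equivalence by Theorem 3.2.1. So it vanishes over $K$.

*Step 2. Surjectivity for $m\ge6$.* Apply Theorem 3.1.1 to the empty $(m-1)$-manifold and the line bundle of $w$. This gives a manifold $M$ with a 2-connected map to $K$. By Theorem 3.2.2, every class over $K'$ has a representative with target $M\times I$, which lies over $K$.

*Step 3. Surjectivity for $m=5$, when $K\to K'$ is 2-connected.* It suffices to find a representative whose target has the homotopy type of a 2-complex. Start with a 2-connected $M\to X$. A mapping cylinder bordism lets us replace $\partial X$ by $\partial M$.

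By duality $H^q(X,M)=0$ for $q>4$. Attach 3-cells to $M$ along generators of $H_3(X,M)$, and apply Lemma 1.3.2. We obtain $X=M\cup e\cup e'$, where $e$ is a family of 3-cells and $e'$ is a family of 4-cells.

Let $Q_0\subset\operatorname{int}M$ be the union of the handles of index $\le2$, and move the attaching maps of $e$ into $Q_0$. For each cell of $e$, introduce nearby a canceling pair of handles of indices 2 and 3. Add the new 2-sphere, which is null-homotopic in $M$, to the attaching map of the cell. Let $Q$ be $Q_0$ with the new 2-handles. The cells $e$ now cancel these handles, so $Q\cup e\simeq Q_0$.

By Theorem 1.3.1, $\pi_3(M,Q)\cong\pi_3(M\cup e,Q\cup e)$. So, relative to $Q\cup e$, the attaching maps of $e'$ are sums of cores of 3-handles along a family of paths. Band parallel copies of the cores together along disjoint arcs in $\partial Q$. This represents the sums by disjoint 3-handles $h$ on $Q$ in $M$, one for each cell of $e'$.

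Put $N=Q\cup h$. After a homotopy, each attaching map of $e'$ runs once over its own handle and otherwise lies in $Q\cup e$. Therefore
$$X_0=N\cup e\cup e'\simeq Q\cup e\simeq Q_0 .$$
We have $X=X_0\cup_{\partial N}\overline{M-N}$, and $X_0\to X$ is a 1-equivalence. So $(X_0,\partial N)$ is Poincaré by Lemma 2.1.1. The product $M\times I\to X\times I$ shows that $N\to X_0$ is equivalent to $M\to X$, and it is the representative we want.

*Step 4. Surjectivity for $m=5$ in general.* Regard $K$ as a subcomplex of $K'$, and deform the 1-skeleton of $K'$ into $K$. The attaching loops of the 2-cells then contract in $K$, so there is a retraction $\rho\colon K\cup(K')^2\to K$.

Let $K''=K\cup_\rho K'$. Then $K\to K''$ is 2-connected, and $K'\to K''$ is a 1-equivalence, along which we transport $w$ and $c$. In $L_5(K)\to L_5(K')\to L_5(K'')$, the composite is onto by Step 3 and the second map is injective by Step 1. So the first map is onto. ∎

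**Remarks.** For an $n$-ad, the dimension hypothesis of [16, Theorem 3.2.1] is printed as $n+m\ge6$. For a space this is $m\ge5$. For ads it must be read as a bound on every nonempty face, as above. Otherwise, adding empty faces would give the theorem for closed smooth 4-manifolds, where it fails by [2].

The thesis also asserts, without proof, that Theorem 3.2.3 holds in lower dimensions. We make no claim there.

For the simple groups, one may prefer to have each torsion vanish in the Whitehead group of its own space. The proofs are the same, with Chapter 2 and Theorem 3.1.2 applied over $K=Y$.
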